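\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbb}{\mathbb B}
\newcommand{\cald}{\mathcal D}
\newcommand{\calo}{\mathcal O}
\newcommand{\calz}{\mathcal Z}
\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\gn}{\mathfrak n}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Contact Circle Actions and Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that if a compact quasi-regular K-contact manifold admits a contact circle action which is not of Reeb type, then its quotient orbifold is covered by rational curves of positive Chern number. The action need not commute with the Reeb flow. Consequently, for a negative or null Sasakian manifold, and for a Boothby--Wang bundle over a projective variety which is not uniruled, every non-trivial compact connected Lie subgroup of the contactomorphism group is a circle of Reeb type. The method also constrains symplectic fillings and links of singularities, and it yields Sasaki bouquets made of infinitely many disjoint rays.
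\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide which tori can occur in the contactomorphism group $\Con(M,\cald)$ for a large class of compact contact manifolds. Its starting point is the work of Boyer \cite{Boy13}, who associates conjugacy classes of tori to compatible almost complex structures, and assembles the Sasaki cones of the tori of Reeb type into a bouquet. There, as in Lerman's work \cite{Ler02}, maximal tori are found by lifting Hamiltonian tori, such as those of Karshon \cite{Kar03}, from the quotient $\calz$ of a quasi-regular Reeb flow. This method sees only the tori that commute with the chosen flow. All tori are accessible in dimension three, by the work of Lutz \cite{Lut77}, and the tori of the largest possible dimension are covered by Lerman's classification \cite{Ler03}. But in general a second circle in $\Con(M,\cald)$ has no evident relation to $\calz$.

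In symplectic geometry the basic obstruction to symmetry is McDuff's theorem \cite{McD09} that a compact manifold with a Hamiltonian circle action is uniruled. The main result here, Theorem \ref{main}, is a contact counterpart: {\it if $\Con(M,\cald)$ contains any circle which is not of Reeb type, then through every point of $\calz$ there passes a rational curve with positive orbifold Chern number.} Every torus of dimension at least two contains such a circle. So {\it if $\calz$ is not covered by rational curves, or if its orbifold canonical class is nef, then every non-trivial compact connected Lie subgroup of $\Con(M,\cald)$ is a circle of Reeb type} (Corollary \ref{rankone}). This covers all negative and null Sasakian manifolds. Their Sasakian automorphism groups have long been known to be one dimensional \cite[Section 8.1]{BG08}, and we now see that the contact structure alone forces this. The restriction is not a topological one, since it applies to contact structures on $S^5$ and on connected sums of $S^2\times S^3$.

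The idea of the proof is to exploit the homogeneity of the moment map $H$ on the symplectization. If $H$ has a zero, then far out in the cone the slab $|H|\leq 1$ is very thin compared with its other dimensions. After a symplectic cut it contains the product of a sphere, or a weighted projective space, with a large ball. This determines a Gromov--Witten invariant, whatever is attached at the small end of the cone, and in particular the action need not extend there. Attaching a root of $\calz$ forces the resulting curves into $\calz$.

Spheres obtained by capping invariant contact structures were used to obstruct fillings by Massot, Niederkr\"uger and Wendl \cite{MNW13} and by Bowden, Gironella and Moreno \cite{BGM22}. These papers treat Giroux domains and Bourgeois manifolds, and they are the closest precedents for the method. Imposing tangency conditions by a root construction is an idea from algebraic geometry \cite{ACW17}, and the last step of the main proof is a triangularity argument of the kind used in \cite{HLR08}. I rely throughout on the orbifold Gromov--Witten theory of \cite{CR02} and, in Section \ref{kcon}, on the degeneration formula of \cite{CLSZ11}.

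Section \ref{basic} collects the facts that we need about circle actions and stable maps. Section \ref{cut} constructs the cut, shows that curves cannot escape to infinity in it, and computes the invariant. Section \ref{fill} draws the consequences for symplectic fillings and for singularities. Section \ref{kcon} contains the main theorem. Section \ref{ex} gives examples, among them contact structures whose complete bouquet is an infinite union of disjoint rays. These bear on the question of connectivity raised in \cite[Section 4.4]{Boy13}.

\section{Basic Structures}\label{basic}

\subsection{Circles in the Contactomorphism Group}
Throughout, $(M,\cald)$ is a closed connected co-oriented contact manifold of dimension $2n+1\geq 3$, and $S^1=\bbr/\bbz$. Its symplectization $C(M)$ carries the Liouville form $\lambda$ and the symplectic form $\omega=d\lambda$. A contact form $\alpha$ identifies $C(M)$ with $\bbr^+\times M$ and $\lambda$ with $\rho\alpha$. A contact vector field $V$ lifts to $C(M)$, where it has the Hamiltonian $H_V=\rho\,\alpha(V)$, and the map $V\mapsto H_V$ is injective.

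A torus in $\Con(M,\cald)$ is of {\it Reeb type} if its Lie algebra contains a Reeb vector field. So a circle is of Reeb type precisely when its Hamiltonian has no zero.

\begin{lemma}\label{groups}
If every circle in $\Con(M,\cald)$ is of Reeb type, then every non-trivial compact connected Lie subgroup of $\Con(M,\cald)$ is a circle.
\end{lemma}

\begin{proof}
For a torus of dimension at least two, there are points $x,y$ such that the functionals $V\mapsto H_V(x)$ and $V\mapsto H_V(y)$ on its Lie algebra are independent. Then $H_V(x)<0<H_V(y)$ for some rational $V$, and $H_V$ has a zero. In $SU(2)$ and $SO(3)$ the generator $V$ of a circle is conjugate to $-V$, so $H_V$ again changes sign.
\end{proof}

\begin{lemma}\label{cases}
Let $H$ generate an effective contact circle action which is not of Reeb type. After possibly reversing the action, one of the following holds.
\begin{enumerate}
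\item[(I)] $H$ vanishes on a free orbit.
\item[(II)] $H\geq0$, and $H$ vanishes at a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
The action preserves the orientation, so the points with non-trivial stabilizer form a finite union of submanifolds of codimension at least two. The free orbits therefore form a connected dense set. If $H$ changes sign this gives (I). Otherwise a zero of $H$ is an extremum, and hence a fixed point.
\end{proof}

In Case (II), {\it we always replace the action by its double cover}, so that its weights at a fixed point are even.

\subsection{Orbifold Stable Maps}
All stable maps have genus zero and are understood in the sense of Chen and Ruan \cite{CR02}. The domain may have orbifold points at the marked points and the nodes, the nodes are balanced, and the map is injective on isotropy groups. Evaluation at a marked point takes values in a {\it sector}, that is, a component of the inertia orbifold. If an element of finite order acts on a complex vector space with eigenvalues $e^{2\pi ia_j}$, $0\leq a_j<1$, its {\it age} is $\sum a_j$. The age of a sector is the age on the tangent space. In an effective orbifold only the untwisted sector has age zero. Chern classes and intersection numbers are always the orbifold ones.

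\begin{theorem}[\cite{CR02}]\label{gw}
Let $X$ be a compact symplectic orbifold with a tame almost complex structure $J$. The stable maps with $m$ marked points and bounded area form a compact space. Its virtual class defines invariants $\langle\gamma_1,\dots,\gamma_m\rangle_A$, independent of $J$, for $A\in H_2(X)$ and cohomology classes $\gamma_i$ on sectors.
\end{theorem}

Represent the $\gamma_i$ by forms, and consider the stable maps whose marked points go to the supports of these forms. By construction the invariant is zero if there are no such maps. It is an ordinary integral if all of them are regular and have smooth domains. We write $\pt$ for the class of a top degree form of integral one supported near a smooth point.

A {\it divisor} is a symplectic suborbifold $\Delta$ of real codimension two, and $\calo(\Delta)$ is its line orbibundle.

\begin{lemma}\label{integral}
Let $u$ be a stable map.
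\begin{enumerate}
\item Modulo $\bbz$, the number $\Delta\cdot[u]$ is the sum of the ages of $u^*\calo(\Delta)$ at the marked points.
\item Suppose that $\Delta$ is $J$-holomorphic, and let $K$ be a connected component of $u^{-1}(\Delta)$ on which $u$ is constant. If $u$ is not constant, the contribution of $K$ to $\Delta\cdot[u]$ is positive. Modulo $\bbz$ it is the sum of these ages at the marked points in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of a section at an orbifold point is congruent to the age there. So the degree of a line orbibundle on a component is congruent to the sum of its ages. The two ages at a balanced node add up to an integer, which gives (1). In (2) the contribution is the sum of the local intersection numbers of the non-constant branches that meet $K$. These are positive, and the congruence follows because the components in $K$ have degree zero.
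\end{proof}

\subsection{The Degeneration Formula}
Suppose that $X$ is cut \cite{Ler95} along a regular level set of a locally defined Hamiltonian circle action into pieces $X^+$ and $X^-$, with common divisor $\calz$. A relative stable map to $(X^\pm,\calz)$ maps to $X^\pm$ expanded along $\calz$ by a chain of $\bbp^1$-bundles. It has $m$ absolute marked points, in sectors $g_i$ of $X^\pm$. It also has $s$ relative marked points, in sectors $h_j$ of $\calz$. The latter carry rational contact orders $\ell_j>0$ whose sum is $\calz\cdot\beta$, where $\beta$ is the class of the map. Fix a homogeneous basis of the cohomology of the sectors of $\calz$ which contains the unit $1$ of the untwisted sector.

\begin{theorem}[{\cite[Theorems 1.1 and 6.2]{CLSZ11}}]\label{degen}
The relative stable maps of a given type form a compact space, with a virtual class of complex dimension
\begin{equation}\label{vdim}
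c_1(X^\pm)\cdot\beta+\dim_\bbc X-3+m+s-\sum_i\age(g_i)-\sum_j\bigl(\ell_j+\age_\calz(h_j)\bigr).
\end{equation}
Let each $\gamma_i$ be supported on one side of the level set. Then the sum of $\langle\gamma_1,\dots,\gamma_m\rangle_A$ over the classes $A$ with a given image in $H_2(X^+\cup_\calz X^-)$ equals
\begin{equation}\label{trees}
\sum_\Gamma\frac{\prod_e\ell_e}{|{\rm Aut}\,\Gamma|}\prod_v I_v.
\end{equation}
Here $\Gamma$ runs over the trees whose vertices $v$ are assigned alternately to $X^+$ and $X^-$. The vertices share out the $\gamma_i$, and carry classes that add up to the given one. Each edge $e$ carries a contact order $\ell_e$ and a basis element. This element is inserted on the side of $X^-$, and its dual on the side of $X^+$. The number $I_v$ is the resulting relative invariant at $v$.
\end{theorem}

See also \cite[Section 2.5]{HH15}, and \cite{AF16} for the algebraic version. Lemma \ref{integral} applies equally to relative stable maps when $\Delta$ is disjoint from $\calz$.

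\section{Cutting the Symplectization}\label{cut}

In this section we fix a circle action as in Lemma \ref{cases}, with Hamiltonian $H$, and an invariant contact form $\alpha$.

\subsection{The Orbifold $X$}
Give $\bbp^1$ the round metric of area $2$, and let $h:\bbp^1\to[-1,1]$ be the moment map of the rotation. Let $S^1$ act on $C(M)\times\bbp^1$ with Hamiltonian $H-h$, and put
$$\Sigma=\{H=h\},\qquad X_\infty=\Sigma/S^1.$$
At a fixed point we have $H=0$ and $h=\pm1$. So the action on $\Sigma$ is locally free, and $X_\infty$ is an effective symplectic orbifold. It is the cut of $C(M)$ at the levels $H=\pm1$. Thus it is the union of the open set $\{|H|<1\}\subset C(M)$ and the divisor
$$B=\{|H|=1\}/S^1.$$

Now let $W$ be a compact connected effective symplectic orbifold which is smooth near its boundary. Assume that the boundary is of convex contact type and has $(M,\cald)$ as one component. A collar of this component is identified with the region just below a section of $C(M)\to M$. After rescaling the symplectic form of $W$, we may assume that $|H|<1$ on this section. Remove from $X_\infty$ everything below the section and glue in $W$. Attach half symplectizations to the other boundary components, if there are any. The result is a connected non-compact symplectic orbifold $(X,\omega)$. No action is assumed on $W$.

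Choose an invariant complex structure on $\cald$ compatible with $d\alpha$. Extend it to $C(M)$ by sending $\rho\partial_\rho$ to the Reeb field of $\alpha$. The associated metric is a cone metric with radial coordinate $t=2\sqrt\rho$. Reduction of $C(M)\times\bbp^1$ gives a compatible almost complex structure $J_\infty$ on $X_\infty$, whose metric is the quotient metric. The function $t$ descends to $X_\infty$ and satisfies $|\nabla t|\leq1$.

I call a tame almost complex structure on $X$ {\it admissible} if, outside a compact set, it equals $J_\infty$ on the end coming from $M$ and is cylindrical on the other ends.

\subsection{Confinement of Curves}

\begin{lemma}\label{confine}
Let $J$ be admissible and let $K\subset X$ be compact. The closed connected $J$-holomorphic curves of area at most $2$ which meet $K$ lie in a compact set. This set depends only on $K$ and on the compact set outside which $J$ is standard.
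\end{lemma}

\begin{proof}
On the cylindrical ends the maximum principle applies. On the remaining end we prove an isoperimetric inequality, and then use the usual monotonicity argument (cf. \cite{Sik94}). Write $\|a\|$ for the distance from $a$ to $\bbz$, and $C$ for constants that depend only on the action and the metric.

Embed $M$ and $\bbp^1$ equivariantly in unitary representations, and let $\nu$ be a positive common multiple of their non-zero weights. For a vector $y$ with weight components $y_k$, and for $\tau\in S^1$, we have
$$|\tau\cdot y-y|^2\geq16\sum_k\|k\tau\|^2|y_k|^2\geq16\nu^{-2}\|\nu\tau\|^2\sum_kk^2|y_k|^2.$$
Hence the generator $V$ of the action satisfies
\begin{equation}\label{displace}
\|\nu\tau\|\,|V(x)|\leq C\dist(x,\tau\cdot x)
\end{equation}
on $M$ and on $\bbp^1$. Both sides scale in the same way on the cone. So (\ref{displace}) holds on $C(M)$, and therefore on $C(M)\times\bbp^1$.

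This product has a prequantum line bundle, namely the trivial bundle with connection form $\lambda$, tensored with $\calo(2)$. Since $H=\lambda(V)$ and $h$ is an integer at the poles, the action lifts to the bundle with moment map $H-h$. The lifted orbits over $\Sigma$ are parallel. So the bundle and its connection descend to a prequantum orbibundle on $X_\infty$.

Let $c$ be a short loop of length $L$ in $\{t\geq2\}\subset X_\infty$. Lift it, orthogonally to the orbits, to a path in $\Sigma$ from a point $x$ to a point $\tau\cdot x$. Joining $\nu$ translates of this path gives a path from $x$ to $(\nu\tau)\cdot x$. By (\ref{displace}) an arc of an orbit of length at most $CL$ closes it up. The resulting loop has length at most $CL$, and its holonomy is the $\nu$-th power of that of $c$. The region $\{t\geq1\}$ of $C(M)\times\bbp^1$ has bounded curvature, and its injectivity radius is bounded below. So this loop bounds a disc of area at most $CL^2$. Thus the $\nu$-th power of the holonomy of $c$ is $e^{2\pi ia}$ with $|a|\leq CL^2$. After enlarging $C$, this holds for loops of any length. It follows that
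\begin{equation}\label{isoper}
\Bigl\|\nu\int_Fu^*\omega\Bigr\|\leq C\,{\rm length}(u|_{\partial F})^2
\end{equation}
for every map $u$ of a compact oriented surface $F$ into $\{t\geq2\}$. The same holds if $F$ has orbifold points, as one sees by deleting shrinking discs around them.

Now let $u$ be a non-constant closed holomorphic curve which meets a level $t=t_0$, where $t_0\geq 3$ and $J=J_\infty$ on $\{t\geq t_0-1\}$. Let $a(\epsilon)>0$ be its area in $\{|t-t_0|\leq\epsilon\}$, and let $L(\epsilon)$ be the length of the boundary of this piece. Suppose that $a(1)\leq1/(2\nu)$. Then (\ref{isoper}) and the coarea formula give
$$\nu a(\epsilon)\leq CL(\epsilon)^2\leq Ca'(\epsilon)^2$$
for almost all $\epsilon\in(0,1)$. Integrating bounds $a(1)$ from below. So in every case $a(1)\geq\hbar$, for a constant $\hbar>0$ independent of $u$ and $t_0$. A connected curve of area at most $2$ therefore crosses at most $2/\hbar$ disjoint slabs of width $2$.
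\end{proof}

\begin{remark}\label{open}
The Kuranishi charts and gluing maps behind Theorems \ref{gw} and \ref{degen} are constructed in neighborhoods of the images of the stable maps. Compactness of the target serves only to keep these images in a compact set. Every curve below has area at most $2$ and meets a fixed compact set, and every change of $J$ has compact support. So by Lemma \ref{confine} both theorems apply to the invariants of $X$ that have area at most $2$ and an insertion $\pt$. Since $X$ is connected, these invariants do not depend on the position of the point.
\end{remark}

\subsection{A Non-vanishing Invariant}

\begin{proposition}\label{count}
There is a class $A\in H_2(X)$, represented by a curve disjoint from $W$, with the following properties.
\begin{enumerate}
\item[(I)] In Case {\rm(I)}, $\omega\cdot A=B\cdot A=2$ and $\langle\pt\rangle_A=1$, while $\langle\pt\rangle_{A'}=0$ for every other class of area $2$. Moreover, $\langle\pt,\gamma\rangle_{A'}=0$ whenever $A'$ has area at most $2$ and $\gamma$ is a class on a twisted sector contained in $W$.
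\item[(II)] In Case {\rm(II)}, $\omega\cdot A=B\cdot A=1/w$ for an integer $w\geq2$. There is a class $\gamma$ on a twisted sector contained in $B$ such that $\langle\pt,\gamma\rangle_A\neq0$, while $\langle\pt,\gamma\rangle_{A'}=0$ for every other class of area $1/w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bbb(R)$ denote a Euclidean ball of radius $R$, and apply the equivariant Darboux theorem. In Case (I) the free orbit has a neighborhood $S^1\times(-\epsilon,\epsilon)\times\bbb(\epsilon)$ in $C(M)$ on which $H$ is the second coordinate. In Case (II) the fixed point has a neighborhood $\bbb(\epsilon)\times\bbb(\epsilon)$ on which $H=\pi\sum_{i=1}^mw_i|z_i|^2$. Here the $z_i$ are coordinates on the first factor, and the $w_i$ are positive even integers.

The dilation $\rho\mapsto\kappa\rho$ is equivariant, and it multiplies both $\omega$ and $H$ by $\kappa$. So it carries these neighborhoods to neighborhoods of the same form, as large and as far out as we please. After the cut we obtain in $X\setminus W$ a relatively compact open set $P\times\bbb(2)$ with the product symplectic form, where
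$$P=\bbp^1\ \text{ in Case (I)},\qquad P=\bbp(1,w_1,\dots,w_m)\ \text{ in Case (II)}.$$
In the first case $B$ meets $P$ in the two poles. In the second it meets $P$ in $\{z_0=0\}$, and both $[\omega]$ and $B$ restrict to $c_1(\calo(1))$.

Choose an admissible $J$ which is the product complex structure on $P\times\bbb(2)$. Suppose that a component of a stable map meets $P\times\{b\}$ with $|b|<1$. If its projection to $\bbb(2)$ is not constant there, it gives a closed analytic curve in $\bbb(2)$ through $b$. By Lelong's inequality such a curve has area at least $\pi>2$. Hence {\it every stable map of area at most $2$ which meets $P\times\{b\}$ lies in $P\times\{b\}$.}

In Case (I), a non-constant stable map of this kind with one marked point is an isomorphism onto $\bbp^1\times\{b\}$. It is regular, and it misses $W$. This proves (I).

In Case (II), let $w$ be the largest weight, and suppose that $w_i=w$ exactly for $i\leq q$. Put the point constraint at $(o,0)$, where $o=[1:0:\dots:0]$ is a smooth point of $P$. Consider a stable map of area $1/w$ with two marked points, the first of which goes to $o$. Some non-constant component passes through $o$. It is given by sections $z_i$ of $L^{w_i}$ and a section $z_0$ of $L$, where $0<\deg L\leq1/w$. The sections $z_1,\dots,z_m$ vanish at a smooth point of the domain. So $w_i\deg L\geq1$ whenever $z_i\not\equiv0$.

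It follows that $\deg L=1/w$, that $z_i\equiv0$ for $i>q$, and that $z_1,\dots,z_q$ are multiples of one section with a single simple zero. At a zero of $z_0$ the isotropy has order dividing $w$. So $z_0$ has a single zero, at a point of order $w$. There is no area left for another non-constant component, and stability excludes constant ones. Our stable maps are therefore
$$\bbp(1,w)\longrightarrow P,\qquad[x:y]\mapsto[x:a_1y:\dots:a_qy:0:\dots:0],\qquad[a]\in\bbp^{q-1},$$
with the second marked point at $x=0$.

By the Euler sequence, the sheaf of sections of the pulled back tangent bundle that vanish at $y=0$ is a quotient of a sum of bundles $\calo(k)$ with $k\geq-w$. These have $H^1=0$ on $\bbp(1,w)$. So the maps are regular, also with the point constraint imposed. The second evaluation map is a holomorphic bijection onto $\{z_0=z_{q+1}=\dots=z_m=0\}$ in a twisted sector. The restriction $\gamma$ of $[\omega]^{q-1}$ to this sector then has positive integral. Since every stable map of area $1/w$ through our point is of this form, (II) follows.
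\end{proof}

By Lemma \ref{confine} and Gromov compactness we can let the point constraint tend to any point of $X$, smooth or not. This gives

\begin{corollary}\label{everypoint}
Let $J$ be admissible. Every point of $X$ is the image of an untwisted marked point of a non-constant stable map of area at most $2$. This map has at most one other marked point, which goes to $B$.
\end{corollary}

\section{Symplectic Fillings}\label{fill}

For circle bundles over surfaces, the first part of the next theorem is due to Lisi, Van Horn-Morris and Wendl \cite{LVW18}. For the case where the action extends over the filling, compare \cite{MN22}.

\begin{theorem}\label{fillthm}
Suppose that $\Con(M,\cald)$ contains a circle which is not of Reeb type. Let $W$ be a compact connected symplectic manifold with convex contact type boundary, one component of which is $(M,\cald)$. Then:
\begin{enumerate}
\item $\partial W=M$.
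\item Let $E$ be a closed symplectic submanifold of codimension two in the interior of $W$, with a compatible almost complex structure $J_E$. Then every point of $E$ lies on a non-constant $J_E$-holomorphic sphere in $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the maximum principle no non-constant closed holomorphic curve enters a cylindrical end. So (1) follows from Corollary \ref{everypoint}.

For (2), let $\theta$ be a connection form on the unit normal bundle $S(E)$. A neighborhood of $E$ is the cut at $\mu=0$ of $S(E)\times[0,\epsilon)$, with the symplectic form $\omega_E+d(\mu\theta)$. Make this cut with the Hamiltonian $r\mu$ in place of $\mu$, where $r$ is a positive integer. We obtain an orbifold $W_r$ in which $E$ is replaced by a divisor $E_r$ with isotropy $\bbz_r$. Build $X$ from $W_r$.

Choose an admissible $J$ which on this neighborhood preserves the fibres and lifts $J_E$ to the horizontal spaces. This is tame if $\epsilon$ is small. Let $\chi(\mu)$ be equal to $-1$ near $0$ and to $0$ near $\epsilon$. The form
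$$\Theta=d(\chi\theta)=\chi'\,d\mu\wedge\theta+\chi\,d\theta$$
is dual to $rE_r$. Comparing horizontal and vertical parts separately gives $\Theta(v,Jv)\leq C\omega(v,Jv)$, with $C$ independent of $r$. Take $r>2C$. Then for a stable map of area at most $2$, the components which do not lie in $E_r$ have total intersection number less than $1$ with $E_r$.

Apply Corollary \ref{everypoint} to a point $x\in E_r$, and call the resulting map $u$. Suppose that no non-constant sphere in $E$ passes through $x$. Then $u$ is constant on the connected component of $u^{-1}(E_r)$ that contains the first marked point. By Lemma \ref{integral}(2), this component contributes a positive integer to the total intersection number above. All other contributions are positive, and we have a contradiction.
\end{proof}

\begin{corollary}\label{sing}
Let $(M,\cald)$ be the link of a normal isolated singularity. Suppose that some exceptional divisor over the singular point is not uniruled. Then every non-trivial compact connected Lie subgroup of $\Con(M,\cald)$ is a circle of Reeb type.
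\end{corollary}

\begin{proof}
Take a resolution, by blow-ups over the singular point, on which the divisor appears as a smooth hypersurface $E$. There is a relatively ample line bundle which is trivial off the exceptional set. Give it a metric which is flat near the link and positively curved near the exceptional set. Add a small multiple of its curvature to the pullback of the Euclidean K\"ahler form. This makes the resolution a K\"ahler filling of $(M,\cald)$. Now apply Theorem \ref{fillthm}(2) and Lemma \ref{groups}.
\end{proof}

\section{Tori on K-Contact Manifolds}\label{kcon}

Let $\eta$ be the contact form of a quasi-regular K-contact structure on $(M,\cald)$, scaled so that its Reeb flow is an effective action of $S^1$. The quotient is an effective almost K\"ahler orbifold $(\calz,\omega_\calz,J_\calz)$ of complex dimension $n$, and $\omega_\calz$ pulls back to $d\eta$.

\subsection{The Main Theorem}
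If $\calz$ is smooth, Theorem \ref{fillthm} applies to the zero section of the associated disc bundle. For orbifolds we need more, because the variety underlying the quotient of a negative Sasakian manifold is often rational.

\begin{theorem}\label{main}
Suppose that $\Con(M,\cald)$ contains a circle which is not of Reeb type. Then every point of $\calz$ lies on the image of a genus zero $J_\calz$-holomorphic stable map $u$, with at most two marked points, such that $c_1(\calz)\cdot[u]>0$.
\end{theorem}

We first set up the proof. Write $\lambda=\sigma\eta$ on $C(M)$, so that $\sigma$ generates the Reeb flow. It need not commute with $H$. Choose $\delta>0$ such that $|H|<1$ on $\{\sigma\leq3\delta\}$, and choose an integer $r>\max(1,3/\delta)$. Let $W$ be the region $\{\delta\leq\sigma\leq3\delta\}$, cut along $\sigma=\delta$ with the Hamiltonian $r\sigma$. It contains a divisor $\calz_0$, which is $\calz$ with additional isotropy $\bbz_r$. For $0<\ell<r$ there is a twisted sector supported on all of $\calz_0$, which acts on the normal line by $e^{2\pi i\ell/r}$. It has age $\ell/r$, and we denote its unit by $1_\ell$.

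Build $X$ from $W$, and cut it along $\sigma=2\delta$ with the Hamiltonian $\sigma$. The upper piece $X^+$ contains the disjoint divisors $B$ and $\calz$. The lower piece $Q=X^-$ is an orbibundle $p:Q\to\calz$ which contains the disjoint divisors $\calz_0$ and $\calz$. Its fibre over a smooth point is a sphere with one orbifold point of order $r$. Give $Q$ the invariant almost complex structure which is standard on the fibres and lifts $J_\calz$ to $\cald$. Then $p$ is holomorphic and
\begin{equation}\label{c1Q}
c_1(Q)=p^*c_1(\calz)+[\calz_0]+[\calz].
\end{equation}

Away from the divisors we have $\omega=d\lambda$. So Stokes' theorem gives
\begin{equation}\label{areas}
[\omega]=[B]-r\delta[\calz_0]\ \text{ on }X,\qquad[\omega]=[B]-2\delta[\calz]\ \text{ on }X^+.
\end{equation}
For $\beta\in H_2(Q)$ put $k=\calz\cdot\beta$ and $d=\omega_\calz\cdot p_*\beta$. Checking on a fibre and on classes in $\calz$, we find
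\begin{equation}\label{areaQ}
\omega\cdot\beta=\delta(k+d),\qquad r\,\calz_0\cdot\beta=k-d.
\end{equation}

\begin{lemma}\label{degreezero}
Consider a relative stable map to $(Q,\calz)$ of class $\beta$ and area at most $2$. If its absolute marked points are untwisted, then $\calz_0\cdot\beta=0$. If one of them lies in the sector of $1_\ell$ with $\ell\leq1/\delta$, and the others are untwisted, then $\calz_0\cdot\beta=\ell/r$, that is, $k=\ell+d$.
\end{lemma}

\begin{proof}
Both $k$ and $d$ are non-negative, so (\ref{areaQ}) gives $|k-d|\leq2/\delta$. By Lemma \ref{integral}(1), $k-d$ is congruent modulo $r$ to $0$ or to $\ell$, respectively. Since $r>3/\delta$, the congruence is an equality.
\end{proof}

For positive integers $\ell\leq1/\delta$ and $\ell'$, consider the relative invariants of $(Q,\calz)$ with absolute insertions $\pt$ and $1_\ell$, and with one relative marked point of contact order $\ell'$ and insertion $1$. Let $N_\ell(\ell')$ be their sum over the classes with $\calz_0\cdot\beta=\ell/r$.

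\begin{lemma}\label{triangular}
We have $N_\ell(\ell')=0$ for $\ell'<\ell$, and $N_\ell(\ell)\neq0$.
\end{lemma}

\begin{proof}
The first statement holds because $\ell'=\ell+d$ and $d\geq0$. If $\ell'=\ell$, then $d=0$. So the map goes to the fibre $F$ through the point constraint, possibly expanded at $\infty=F\cap\calz$.

Since $\calz_0\cdot\beta<1$, Lemma \ref{integral}(2) shows that the preimage of $0=F\cap\calz_0$ is connected. The preimage of $\infty$ together with the expansion is also connected, because each of its connected components contains a relative marked point. The domain has genus zero. Hence just one component maps onto $F$, and it is totally ramified over $0$ and $\infty$. Stability excludes further components.

So for each position of the point there is exactly one map, the cyclic cover of $F$ of degree $\ell$. The pullback of $TQ(-\log\calz)$ is an extension of a trivial bundle by the pullback of $\calo(\calz_0)$, and the latter has a non-zero section. Thus $H^1$ vanishes, the map is regular, and the invariant is non-zero.
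\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\subset\calz$ be the set of points that lie on a stable map as in the statement, of area at most $2/\delta$. It is closed by Gromov compactness. Suppose that $G\neq\calz$. Represent $\pt$ by a form supported in $Q\setminus(\calz_0\cup\calz)$, over smooth points outside $G$.

{\it Step 1: the vertex carrying the point.} Consider a non-zero relative invariant of $(Q,\calz)$ in a class $\beta$ of area at most $2$. Suppose that its $m$ absolute insertions are either $\pt$, or $\pt$ and $1_\ell$ with $\ell\leq1/\delta$. Suppose also that it has $s$ relative insertions $b_j$, where $m+s\leq3$. I claim that
\begin{equation}\label{claim}
m+s=3,\qquad\text{and every $b_j$ is the untwisted unit $1$.}
\end{equation}

Substitute (\ref{c1Q}) in the dimension formula (\ref{vdim}). The contact orders cancel $\calz\cdot\beta$. By Lemma \ref{degreezero}, the ages of the absolute marked points cancel $\calz_0\cdot\beta$. The class $\pt$ has real degree $2n+2$. So equating the dimension with the degree of the insertions gives
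$$c_1(\calz)\cdot p_*\beta=(3-m-s)+\sum_{j=1}^s\Bigl(\age_\calz(h_j)+\frac12\deg b_j\Bigr).$$
All terms on the right are non-negative, and they all vanish only if (\ref{claim}) holds.

As the invariant is non-zero, some relative stable map of class $\beta$ meets the support of $\pt$. Project it to $\calz$. The absolute marked points become untwisted, so we can forget them and stabilize. If (\ref{claim}) failed, we would obtain a stable map with $s\leq2$ marked points, area $d\leq2/\delta$ and positive Chern number, passing through a point outside $G$. This proves the claim.

{\it Step 2: the trees.} We apply (\ref{trees}) to sums of invariants of $X$ over all classes with prescribed intersection numbers with $B$ and $\calz_0$. By (\ref{areas}) these numbers fix the area, which will always be at most $2$. In a non-zero term each vertex has non-negative area, and hence area at most $2$.

The intersection number with $B$ will be positive, so there are vertices in $X^+$ as well as in $Q$. A vertex in $X^+$ has an edge, so its class satisfies $\calz\cdot\beta>0$. Then (\ref{areas}) gives $B\cdot\beta>0$. By Lemma \ref{integral}(1), $B\cdot\beta$ is an integer unless the vertex carries a twisted marked point on $B$. Let $v_0$ be the vertex in $Q$ which carries $\pt$. Since $\Gamma$ is a tree, the number $s$ of edges at $v_0$ is at most the number of vertices in $X^+$.

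{\it Step 3: Case {\rm(II)}.} By Proposition \ref{count}, the sum of $\langle\pt,\gamma\rangle_{A'}$ over the classes with $B\cdot A'=1/w$ and $\calz_0\cdot A'=0$ is non-zero. Since $1/w<1$, the only vertex in $X^+$ is the one that carries $\gamma$. So $m=s=1$ at $v_0$, which contradicts (\ref{claim}).

{\it Step 4: Case {\rm(I)}.} The sum of $\langle\pt\rangle_{A'}$ over the classes with $B\cdot A'=2$ and $\calz_0\cdot A'=0$ equals $1$. There are at most two vertices in $X^+$, so $s\leq2$. By (\ref{claim}), in a non-zero term $v_0$ has exactly two edges, and both carry the untwisted unit. In particular their contact orders are integers.

Deleting $v_0$ leaves two {\it branches}. By a branch of order $\ell$ I mean a labelled tree with the following properties:
\begin{itemize}
\item it has no absolute marked points;
\item it has a single vertex in $X^+$, and there $B\cdot\beta=1$;
\item its vertices in $Q$ have $\calz_0\cdot\beta=0$;
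\item it has one loose edge, attached at the vertex in $X^+$, with contact order $\ell$ and basis element $1$.
\end{itemize}
For our two branches the third property is Lemma \ref{degreezero}. Let $c(\ell)$ be the sum (\ref{trees}) taken over the branches of order $\ell$. Such a branch has total area $1-2\delta\ell$. So the sum is finite, and $c(\ell)=0$ for $\ell>1/(2\delta)$. The weights in (\ref{trees}) are multiplicative, and hence
$$1=\frac12\sum_{\ell_1,\ell_2}N(\ell_1,\ell_2)\,c(\ell_1)\,c(\ell_2),$$
where $N(\ell_1,\ell_2)$ is the total contribution of $v_0$. Thus $c$ is not identically zero. Let $\ell$ be the largest integer with $c(\ell)\neq0$.

Now sum $\langle\pt,1_\ell\rangle_{A'}$ over the classes with $B\cdot A'=1$ and $\calz_0\cdot A'=\ell/r$. These classes have area $1-\delta\ell$, so the sum is zero by the last statement of Proposition \ref{count}(I). In each tree there is one vertex in $X^+$, and so $s=1$. By (\ref{claim}), in a non-zero term $v_0$ carries $1_\ell$ as well as $\pt$, and its edge carries the unit. The rest of the tree is then a branch. Lemma \ref{triangular} and the choice of $\ell$ give
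$$0=\sum_{\ell'}N_\ell(\ell')\,c(\ell')=N_\ell(\ell)\,c(\ell)\neq0.$$
This contradiction completes the proof.
\end{proof}

\subsection{Maximal Tori and the Sasaki Bouquet}
As in \cite{Boy13}, let $\gn(\cald)$ be the number of conjugacy classes of maximal tori in $\Con(M,\cald)$. Let $\gn_R(\cald,1)$ be the number of those which are one dimensional and of Reeb type.

\begin{corollary}\label{rankone}
Suppose that $(M,\cald)$ has a quasi-regular K-contact structure satisfying one of the following conditions.
\begin{enumerate}
\item Some point of $\calz$ lies on no non-constant holomorphic orbifold sphere. This holds if the structure is Sasakian and the variety underlying $\calz$ is not uniruled.
\item The class $c_1(\calz)$ is non-positive on every holomorphic orbifold sphere. This holds if the structure is Sasakian and the orbifold canonical class is nef.
\end{enumerate}
Then every non-trivial compact connected Lie subgroup of $\Con(M,\cald)$ is a circle of Reeb type, and $\gn(\cald)=\gn_R(\cald,1)$. Moreover, every compatible almost CR structure on $\cald$ has an automorphism group of dimension at most one, every Sasaki cone is a ray, and every K-contact structure on $\cald$ is quasi-regular. In particular, all of this holds for every negative or null Sasakian manifold.
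\end{corollary}

\begin{proof}
Either condition contradicts the conclusion of Theorem \ref{main}. So every circle is of Reeb type, and Lemma \ref{groups} applies. In particular $(M,\cald)$ is not the standard sphere. The automorphism group of a compatible almost CR structure is then a compact Lie group \cite[Section 4.1]{Boy13}, and the statements about these structures follow. Finally, a negative or null Sasakian structure is quasi-regular \cite[Section 8.1]{BG08}, and it satisfies (2).
\end{proof}

\section{Examples}\label{ex}

\subsection{Links of Weighted Homogeneous Polynomials}
Let $f(z_0,\dots,z_{n+1})$ be weighted homogeneous of degree $d$, with weights $w_i$ and an isolated singularity. The quotient of its link has orbifold canonical bundle $\calo(d-\sum w_i)$. So Corollary \ref{rankone} applies whenever $\sum w_i\leq d$.

\begin{example}
Take $f=\sum z_i^{a_i}$ with pairwise coprime exponents and $\sum1/a_i<1$. For $n\geq2$ the link is a homotopy sphere, and for $n=2$ it is $S^5$. Its contact structure admits no effective action of $T^2$, $SU(2)$ or $SO(3)$. It admits no non-trivial circle action with a fixed point either, nor one with an orbit tangent to $\cald$. By contrast, the standard contact sphere has the symmetry group $U(n+1)$.

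The same conclusions hold for the link of the Fermat quartic in $\bbc^4$. This is the connected sum of $21$ copies of $S^2\times S^3$, a manifold which also carries toric contact structures \cite[Section 7.2]{Boy13}.
\end{example}

\subsection{Regular Contact Structures in Dimension Five}

\begin{example}
Let $Y$ be a closed integral symplectic $4$-manifold which is not a blow-up of a rational or ruled surface, the trivial blow-up included. For generic $J$ it has no simple holomorphic sphere with $c_1\geq2$, by McDuff's theorem \cite{McD92}. The remaining simple spheres form a countable set. So Corollary \ref{rankone}(1) applies to every Boothby--Wang bundle over $Y$.
\end{example}

\subsection{Bouquets of Disjoint Rays}
The circles in Corollary \ref{rankone} need not be conjugate. To see this I use the contact blow-up, in the form given by Casals, Pancholi and Presas \cite{CPP15}, together with a twist map of Eliashberg, Kim and Polterovich \cite{EKP06}.

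\begin{theorem}\label{rays}
In every odd dimension $2n+1\geq5$ there is a closed contact manifold of Sasaki type whose maximal tori are all circles of Reeb type, and fall into infinitely many conjugacy classes. So its complete bouquet is an infinite union of rays, no two of which meet.
\end{theorem}

\begin{proof}
Let $Y$ be the blow-up at one point of a smooth hypersurface of degree $n+2$ in $\bbp^{n+1}$. It is simply connected and not uniruled, and $c_1(Y)$ is not a multiple of a K\"ahler class. Choose an integral K\"ahler form $\omega_Y$ which is flat near a point $y$, and let $(M,\eta)$ be the Boothby--Wang bundle. The group $\pi_2(M)$ is the kernel of $[\omega_Y]$ on $H_2(Y,\bbz)$. So it contains a class $a$ with $j=c_1(\cald)\cdot a>0$.

Let $U_\epsilon=S^1\times\{z\in\bbc^n:\pi|z|^2<\epsilon\}$, with the contact form $d\theta+\frac12\sum(x_idy_i-y_idx_i)$. The circle action
$$\phi^k_\tau(\theta,z)=(\theta-\tau,e^{2\pi ik\tau}z)$$
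is free, and it has the contact moment map $k\pi|z|^2-1$. Given a contact embedding $\iota:U_\epsilon\to M$ and an integer $k>1/\epsilon$, remove the image of $U_{1/k}$ and make the contact cut \cite{Ler01} by $\phi^k$. Call the result $M(\iota,k)$.

Take $\iota$ to be the strict embedding over a flat ball around $y$. Then $\eta$ descends to $M(\iota,k)$. Its Reeb flow has isotropy $\bbz_k$ along the cut locus and is free elsewhere. The quotient is the symplectic blow-up of $Y$ at $y$, with isotropy $\bbz_k$ along the exceptional divisor. Near this divisor choose a $U(n)$-invariant compatible almost complex structure which is standard on the complex tangent spaces of the spheres $|z|={\rm const}$, and which agrees with that of $Y$ further out. Such a structure is integrable. So $M(\iota,k)$ is Sasakian, over a variety birational to $Y$, and Corollary \ref{rankone}(1) applies to it.

It remains to show that $M(\iota,k)$ and $M(\iota,k-j)$ are contactomorphic for all large $k$. For then one contact manifold carries Reeb circles with isotropy groups of infinitely many different orders.

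Near the core $z=0$, the map
$$\Psi(\theta,z)=\Bigl(\theta,\frac{e^{2\pi ij\theta}z}{\sqrt{1-j\pi|z|^2}}\Bigr)$$
multiplies the contact form by $(1-j\pi|z|^2)^{-1}$, and it carries $\phi^k$ to $\phi^{k-j}$. Hence $M(\iota\circ\Psi,k)=M(\iota,k-j)$ for large $k$. The symplectic framings of $\cald$ along the core given by $\iota$ and by $\iota\circ\Psi$ differ by $nj\in\pi_1(Sp(2n,\bbr))=\bbz$.

By the $h$-principle \cite[Section 14.2]{EM02}, the space of positively transverse loops in $M$ is weakly equivalent to the free loop space. So there is a closed path of transverse loops, based at the core, which sweeps out the class $\pm na$. Since $\dim M\geq5$, we may take all these loops to be embedded. For the right choice of sign, transport along this path changes a framing of $\cald$ by $nj$. The neighborhood theorem for transverse loops \cite[Section 2.5]{Gei08}, applied with parameters, now gives a path of contact embeddings of some $U_{\epsilon'}$ from $\iota$ to $\iota\circ\Psi$. For $k>1/\epsilon'$ the corresponding cuts form a smooth family of closed contact manifolds. By Gray's theorem its two ends are contactomorphic.
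\end{proof}

\begin{remark}
The quotients in Theorem \ref{rays} are not minimal. I do not determine whether all circles in the contactomorphism group of a negative or null Sasakian manifold are conjugate. By Corollary \ref{rankone}, this is now the question whether its quasi-regular contact forms are unique up to scale and contactomorphism.
\end{remark}

\end{document}
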